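# The Second Level of the Quantifier Alternation Hierarchies on Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quantifier alternation in first-order logic on finite unranked trees and forests, equipped with the ancestor order and, optionally, the document order. Membership was known to be decidable up to the level $\Delta_2$. We prove that it is decidable for $\Sigma_2$, $\Pi_2$, $\mathcal B\Sigma_2$ and $\Delta_3$. For the first three classes we decide the more general separation problem. The fourth follows from a theorem valid at every level: separation for $\Sigma_i$ yields membership for $\Delta_{i+1}$.

## 1. Introduction

On finite trees, as on finite words, the regular languages are those definable in monadic second-order logic (MSO) [19]. The usual test of whether we understand a weaker logic is its *membership problem*: given a regular language, decide whether the logic can define it. On words, this problem has been solved for many fragments of first-order logic. On trees, few of these solutions have a counterpart.

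**Quantifier Alternation.** First-order sentences are classified by their number of quantifier blocks, which gives the classes

$$\Sigma_1\subseteq\mathcal B\Sigma_1\subseteq\Delta_2\subseteq\Sigma_2\subseteq\mathcal B\Sigma_2\subseteq\Delta_3\subseteq\cdots$$

On trees, membership is decidable for $\mathcal B\Sigma_1$ [3] and for $\Delta_2$ [2]. Both results date from 2008 and leave $\Sigma_2$ open. To our knowledge, no higher level has been decided since.

On words, Place and Zeitoun [14] went beyond $\Sigma_2$ by solving a harder problem, *separation*. They record the failures of separation in finite objects called $\Sigma_i$-chains, and use the chains of one level to decide membership in larger classes. We apply this idea to trees.

**Contributions.** Our main result is the following.

**Theorem 1.1.** *On finite forests, with the ancestor order and with or without the document order:*

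1. *separation is decidable for $\Sigma_2$, $\Pi_2$ and $\mathcal B\Sigma_2$;*
2. *membership is decidable for $\Sigma_2$, $\Pi_2$, $\mathcal B\Sigma_2$ and $\Delta_3$.*

The proof consists of three separate results.

1. A transfer theorem. For every $i\ge1$, the class $\Delta_{i+1}$ is characterized by one equation, parametrized by the $\Sigma_i$-chains of length two.
2. An algorithm computing the $\Sigma_2$-chains of length two.
3. An algorithm deciding whether $\Sigma_2$-chains can alternate indefinitely between two given values.

For (1), the proof on words singles out boundedly many positions and treats the rest as the inside of loops. On a tree, each such position carries a subtree as complicated as the whole, so the recursion does not stop. We stop it by letting all branches share the upper ends of their loops.

For (2), we reduce separation to a boundedness question for MSO.

For (3), the difficulty is to describe what can be inserted in a loop. On words, this depends only on the alphabet of the loop. On trees, it depends on a downward closed set of forests, and there are infinitely many of these. We show that finitely many always suffice to certify inseparability, and that such a certificate can be checked.

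**Organization.** Section 2 gives the definitions and Section 3 discusses earlier work. Section 4 collects our tools. Sections 5, 6 and 7 prove (1), (2) and (3). Section 8 proves a combinatorial proposition used in Section 7.

## 2. Quantifier Alternation Hierarchies on Forests

### 2.1. Forests and Logic

Fix a finite alphabet $A$. A *forest* is a finite sequence of finite ordered trees labeled in $A$. Its roots count as siblings. We write $0$ for the empty forest, $s+t$ for concatenation, and $a[t]$ for the tree with root $a$ and children $t$.

A *context* is a forest over $A'=A\cup\{\Box\}$ in which $\Box$ occurs exactly once, at a leaf called the *hole*. Forests over $A$ and contexts are the two sorts of *objects*. If $p$ is a context and $u$ an object, $pu$ is obtained by substituting $u$ for the hole.

Nodes carry the ancestor order $<$ and the document (depth-first) order $\prec$. For a set $Y$ of nodes, $t|Y$ is the forest with nodes $Y$ and the inherited labels and orders. We write $s\trianglelefteq t$, and say that $t$ *contains* $s$, if $s=t|Y$ for some $Y$.

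**Signatures.** Formulas use equality, label tests and $<$. The *ordered* signature also has $\prec$, while the *unordered* one does not. On contexts, a constant names the hole. One of the two signatures is fixed throughout, and "isomorphic" refers to it. It means equal in the ordered case, and equal up to permuting siblings in the unordered case. The relation $\trianglelefteq$ respects $\prec$ in both cases.

**Levels.** The $\Sigma_0$ and $\Pi_0$ formulas are the quantifier-free ones. The $\Sigma_{i+1}$ formulas are obtained from $\Sigma_i$ and $\Pi_i$ formulas using $\wedge$, $\vee$ and $\exists$. The $\Pi_{i+1}$ formulas are their negations. On nonempty forests, this agrees with the usual definition by prenex forms. The class $\mathcal B\Sigma_i$ consists of the Boolean combinations of $\Sigma_i$ languages, and $\Delta_i=\Sigma_i\cap\Pi_i$. Being a tree is a $\Delta_2$ property, so Theorem 1.1 also holds when only trees are considered.

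### 2.2. The Two Decision Problems

A language is *regular* if it is definable in MSO over the ordered signature. Given a class $\mathcal C$, *membership* asks whether a regular language belongs to $\mathcal C$. *Separation* asks, for regular $L_1$ and $L_2$, whether some language of $\mathcal C$ includes $L_1$ and is disjoint from $L_2$. Membership is the case where $L_2$ is the complement of $L_1$.

Input languages are assumed closed under isomorphism. Thus, in the unordered case, they are languages of unordered forests. This is no restriction for membership, since the condition is necessary and can be tested on the syntactic algebra.

## 3. History

**Words.** Membership was decided by Simon [18] for $\mathcal B\Sigma_1$, and by Arfi [1] and Pin and Weil [12] for $\Sigma_2$. Place and Zeitoun [14] decided separation for $\Sigma_2$ and derived membership for $\mathcal B\Sigma_2$, $\Delta_3$ and $\Sigma_3$. Later work decided separation for $\Sigma_3$ and $\mathcal B\Sigma_2$, and membership for $\Sigma_4$ and $\mathcal B\Sigma_3$ [13, 15, 16].

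**Trees.** The closest result to ours is the characterization of $\Delta_2$ by Bojańczyk and Segoufin [2], which is the case $i=1$ of Theorem 5.2. For $\mathcal B\Sigma_1$, membership is due to Bojańczyk, Segoufin and Straubing [3]. Goubault-Larrecq and Schmitz [8] decided separation by piecewise testable tree languages.

**Origin of the Ideas.** Chains, Lemma 4.2, Proposition 5.1 and the equation of Theorem 5.2 are adapted from [14]. On words, the role of locally trivial semigroups in Section 5 goes back to [11].

The cruxes of Section 6 were introduced by Sankaran, Adsul and Chakraborty [17], who related them to $\exists^d\forall^*$-definability for fixed $d$, including on words and trees. Proposition 6.2 is a separation form of their argument. Deciding $\Sigma_2$ through a boundedness theorem follows the approach of [1] on words.

In Section 7, zigzags are adapted from [7], and our certificates are an analogue of the greatest fixpoint of [15]. Our patterns are a variant of the expressions for ideals in [8], where ideals also serve as witnesses of inseparability.

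## 4. Tools

### 4.1. Logical Tools: Ehrenfeucht–Fraïssé Games

For objects of the same sort, write $s\lesssim_i^k t$ if every $\Sigma_i$ sentence of quantifier rank at most $k$ true in $s$ is true in $t$. The induced equivalence $\cong_i^k$ has finite index. We use the following standard facts.

- A language is $\Sigma_i$ iff it is upward closed for some $\lesssim_i^k$. It is $\mathcal B\Sigma_i$ iff it is a union of classes of some $\cong_i^k$.
- $s\lesssim_{i+1}^kt$ implies $s\cong_i^kt$.
- $s\lesssim_i^kt$ iff Duplicator wins the $k$-round game in which Spoiler's moves form $i$ possibly empty blocks, played alternately in $s$ and $t$, starting in $s$.

**Lemma 4.1 (Pre-congruence).** *If $u\lesssim_i^ku'$ and $v\lesssim_i^kv'$, then $uv\lesssim_i^ku'v'$ and $u+v\lesssim_i^ku'+v'$, whenever these are objects.*

*Proof.* Duplicator runs both strategies side by side. In $uv$, a node of $u$ relates to every node of $v$ as it relates to the hole of $u$. In $u+v$, the relations between the summands are fixed. ∎

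**Lemma 4.2.** *Let $i\ge1$, let $q\lesssim_i^kp$ be contexts, and let $m,\ell,r\ge2^k$. Then $p^m\lesssim_{i+1}^kp^\ell qp^r$. In particular, $p^m\cong_i^kp^{m'}$ when $m,m'>2^{k+1}$.*

*Proof.* View both contexts as sequences of factors. Duplicator matches the visited factors in an order-preserving way and keeps the usual invariant for linear orders: with $j$ rounds left, corresponding intervals of unvisited factors have equal lengths, or both have length at least $2^j-1$.

During Spoiler's first block, she also keeps $q$ unvisited, with at least $2^j-1$ unvisited factors immediately on each side. Suppose Spoiler splits the interval facing $q$. One of the two parts, say the lower one, has length at least $2^{j-1}-1$. If the upper part has length $n$, Duplicator answers above $q$, leaving $\min(n,2^{j-1}-1)$ factors of the interval above her answer. Both invariants are kept.

Inside matched copies of $p$, she copies moves. If $q$ is ever matched with a copy of $p$, this happens after the first block. The moves in these two factors then form at most $i$ blocks starting in $q$, and she uses $q\lesssim_i^kp$. Nodes in distinct factors are related as in Lemma 4.1, so she wins. For the last statement, take $q=p$. ∎

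### 4.2. Cuts

Every nonempty forest is uniquely of the form $a[t_1]+t_2$, which we abbreviate $a(t_1,t_2)$. Forests are thus terms. Their nodes form a binary tree, in which the children of a node are its first child and its next sibling. We write $\sqsubseteq$ for the ancestor order of this binary tree. For $x\sqsubset y$, the context $t[x,y]$ is the subterm at $x$ with the subterm at $y$ replaced by a hole.

A *cut* of an object $t$ is a set $X$ of nodes that is closed under nearest common $\sqsubseteq$-ancestors and contains the hole, if there is one. Any $d$ nodes lie in a cut of size at most $2d+1$.

A cut decomposes $t$ into *pieces*. If $X$ is empty, $t$ is the only piece. Otherwise, write $t=p\,a(t_1,t_2)$, where $a$ labels the $\sqsubseteq$-least node of $X$. The context $p$ is a piece, and we continue in $t_1$ and $t_2$. When $a=\Box$, the empty forest $t_1$ is not counted as a piece. We obtain
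$$t=\sigma(p_1,\dots,p_r),\qquad r\le2|X|+1,$$
where the $p_j$ are the pieces and the expression $\sigma$ is the *skeleton*. The nodes of a piece form a connected subset of the binary tree, disjoint from $X$. A piece is *trivial* if it is $0$ or $\Box$.

**Lemma 4.3 (Decomposition).** *Let $i\ge2$. For all $d,k\ge1$ there is $K$ with the following property. If $t=\sigma(p_1,\dots,p_r)$ along a cut of size at most $d$, and $t\lesssim_i^Ks$, then an isomorphic copy of $s$ decomposes along a cut as $\sigma(q_1,\dots,q_r)$, with $p_j\lesssim_i^kq_j$ for all $j$.*

*Proof.* We treat the hole of $t$, if any, as an ordinary letter. By induction on $d$, it suffices to handle one step $t=p\,a(t_1,t_2)$, where the hole of $p$ is a last sibling. We must write $s$, up to isomorphism, in the same form $q\,a(s_1,s_2)$, with $p\lesssim_i^kq$ and $t_j\lesssim_i^ks_j$. All sentences below have rank bounded in terms of $k$.

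**Ordered signature.** Quantify existentially over the node $x$ labeled $a$ and over its parent, if it has one. Being the parent of $x$ and being a root are $\Pi_1$ properties. The three parts are quantifier-free definable from these parameters, with $x$ serving as the hole of $p$. Relativize the rank-$k$ $\Sigma_i$ theory of each part to it. The resulting $\Sigma_i$ sentence holds in $t$, hence in $s$, and gives the decomposition.

**Unordered signature.** Write $p=p'(t_0+\Box)$, where the hole of $p'$ has no sibling. For any chosen $k'$, the same argument presents $s$ as $q'(s'+a[s_1])$, with $p'\lesssim_i^kq'$, $t_1\lesssim_i^ks_1$ and $t_0+t_2\lesssim_i^{k'}s'$. It remains to split $s'$ as $s_0+s_2$ with $t_j\lesssim_i^ks_j$, and to set $q=q'(s_0+\Box)$.

For $j\in\{0,2\}$ and each $\cong_i^k$-class, select $2^{k+1}+1$ trees of $t_j$ in that class, or all of them if there are fewer. Let $t'_j$ be the sum of the selected trees. Lemmas 4.1 and 4.2, applied to contexts $u+\Box$, give:

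- $t_j\cong_i^kt'_j$;
- if $u$ is an unselected tree of $t_j$ and $v\lesssim_{i-1}^ku$, then $t'_j\lesssim_i^kt'_j+v$.

Consider the following sentence: there are distinct roots whose trees satisfy the rank-$k$ $\Sigma_i$ theories of the selected trees, and the tree at every other root is $\lesssim_{i-1}^k$ some unselected tree. For $i\ge3$, it is $\Sigma_i$. For $i=2$, we make it $\Sigma_2$ by imposing the last condition on the subtree of every node outside the chosen trees. In both cases it holds in $t_0+t_2$, hence in $s'$ when $k'$ is large.

Put each chosen tree of $s'$ on the side of its selected tree. Put each remaining tree $v$ on the side of an unselected $u$ with $v\lesssim_{i-1}^ku$. The two properties above and Lemma 4.1 give $t_j\lesssim_i^ks_j$. ∎

### 4.3. Algebraic Tools: Forest Algebras and Splits

Given finitely many regular languages, identify two forests when no context distinguishes them with respect to any of these languages. Identify two contexts when they act identically on the classes of forests. This defines the *syntactic morphism* $\alpha$, which maps forests onto a set $H$ and contexts onto a monoid $V$. Both are finite and computable, $\alpha$ is compatible with products and sums, and the preimage of each value is effectively regular [4]. In particular, a skeleton can be evaluated on values. Isomorphic objects have the same value, by our convention on inputs. We write $v^\omega$ for the idempotent power of $v\in V$.

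Suppose the nodes of a tree are given *levels* in $\{1,\dots,\ell\}$. Nodes $x\sqsubset y$ are *neighbors* if they have the same level and no node between them has a greater one. We use Colcombet's deterministic version of the Factorization Forest Theorem.

**Theorem 4.4 ([5]).** *For every finite monoid $W$ there is $\ell$ with the following property. Let $\mu$ map the pairs $x\sqsubset y$ of a finite tree to $W$, with $\mu(x,y)\mu(y,z)=\mu(x,z)$. Then levels in $\{1,\dots,\ell\}$ can be assigned so that*
$$\mu(x,y)\,\mu(x',y')=\mu(x,y)$$
*whenever $x\sqsubset y$ and $x'\sqsubset y'$ belong to one set of pairwise neighbors.*

### 4.4. Quantitative Tools: Cost Logic

A *cost formula* is an MSO formula that may also use atoms $|X|\le N$, under an even number of negations. Here $N$ is a single integer variable.

**Theorem 4.5 (Colcombet and Löding [6]).** *Given a cost sentence over finite ranked trees, one can decide whether some value of $N$ makes it true in all trees.*

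This applies to forests, since $<$ and $\prec$ are MSO-definable in their terms.

## 5. Generic Results: What $\Sigma_i$-Chains Decide

Fix a syntactic morphism $\alpha$ and $i\ge1$. A tuple of values $(g_1,\dots,g_m)$ is a *$\Sigma_i$-chain* if, for every $k$, there are objects $s_1\lesssim_i^k\cdots\lesssim_i^ks_m$ with $\alpha(s_j)=g_j$.

### 5.1. Separation for $\Sigma_i$ and $\mathcal B\Sigma_i$

**Proposition 5.1.**

1. *$(g,h)$ is a $\Sigma_i$-chain iff $\alpha^{-1}(g)$ is not $\Sigma_i$-separable from $\alpha^{-1}(h)$.*
2. *Languages $L_1,L_2$ recognized by $\alpha$ are not $\mathcal B\Sigma_i$-separable iff there are $g\in\alpha(L_1)$ and $h\in\alpha(L_2)$ such that every tuple $(g,h,g,h,\dots)$ is a $\Sigma_i$-chain.*

*Proof.* For (1), the $\lesssim_i^k$-upward closure of $\alpha^{-1}(g)$ is its least superset definable in $\Sigma_i$ with rank $k$.

For (2), inseparability means that for every $k$ some $s\in L_1$ and $t\in L_2$ satisfy $s\cong_i^kt$. One pair of values occurs for infinitely many $k$, and gives the chains. Conversely, a $\lesssim_i^k$-increasing sequence longer than the index of $\cong_i^k$ has two consecutive equivalent elements. ∎

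### 5.2. Membership for $\Delta_{i+1}$

**Theorem 5.2.** *Let $L$ be a regular language with syntactic morphism $\alpha$, and let $i\ge1$. Then $L$ is in $\Delta_{i+1}$ iff*
$$v^\omega wv^\omega=v^\omega\quad\text{for every }\Sigma_i\text{-chain }(w,v)\in V^2.\tag{1}$$

By Proposition 5.1, membership for $\Delta_{i+1}$ therefore reduces to separation for $\Sigma_i$ over the alphabet $A'$. The constant for the hole is harmless, as it can be replaced by an existentially quantified node labeled $\Box$.

We begin with necessity. Let $L$ and its complement be $\Sigma_{i+1}$ with rank $k$. Given a chain $(w,v)$, take contexts $q\lesssim_i^kp$ with these values, and $n\ge2^k$ with $v^n=v^\omega$. For every context $r$ and forest $t$, Lemmas 4.1 and 4.2 give $rp^nt\lesssim_{i+1}^krp^nqp^nt$. These forests are thus both in $L$ or both outside $L$, which proves (1).

Now assume (1). Since $V$ is finite, there is $\kappa\ge1$ such that $(\alpha(q),\alpha(p))$ is a chain whenever $q\lesssim_i^\kappa p$ are contexts.

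**Proposition 5.3.** *There is $d$ such that every forest $t$ has a cut of size at most $d$, with decomposition $\sigma(p_1,\dots,p_r)$, satisfying $\alpha(\sigma(q_1,\dots,q_r))=\alpha(t)$ whenever $q_j\cong_i^\kappa p_j$ for all $j$.*

Together with Lemma 4.3 at level $i+1$, this gives $K$ such that $t\lesssim_{i+1}^Ks$ implies $\alpha(t)=\alpha(s)$. Hence $L$ and its complement are $\Sigma_{i+1}$, and the theorem follows.

### 5.3. Proof of Proposition 5.3

Let $\tau$ map each context to its $\cong_i^\kappa$-class. By Lemma 4.1, the classes form a finite monoid $W$. Set $n=|V|+1$. The first lemma says that the middle of a long loop does not matter.

**Lemma 5.4.** *Let $Z\subseteq W$ satisfy $zz'=z$ for all $z,z'\in Z$. For contexts in $\tau^{-1}(Z)$, the value $\alpha(p_1\cdots p_n\,q\,p'_1\cdots p'_n)$ does not depend on $q$.*

*Proof.* The set $S=\alpha(\tau^{-1}(Z))$ is a semigroup. Let $e=\alpha(p)$ be idempotent and let $w=\alpha(q)$, with $p,q\in\tau^{-1}(Z)$. Since $\tau(pq)=\tau(p)$, the pair $(ew,e)$ is a chain, and (1) gives $ewe=e$. For idempotents $e,f\in S$ and any $w\in S$, it follows that $ewf=ewfef=ef$.

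A product of $n$ elements of $S$ has two equal prefixes, so an idempotent of $S$ can be inserted in it without changing its value. Insert one on each side of $\alpha(q)$, and erase what lies between them. ∎

The second lemma finds boundedly many loops whose middles cover almost the whole tree. In a tree with levels, a *shield* is a sequence $x_0\sqsubset\cdots\sqsubset x_{2n+1}$ of neighbors. It *covers* the nodes $y$ with $x_n\sqsubseteq y$ and $x_{n+1}\not\sqsubseteq y$.

**Lemma 5.5.** *Every finite binary tree with levels in $\{1,\dots,\ell\}$ has a set $X$, of size bounded in terms of $\ell$ and $n$, such that every node outside $X$ is covered by a shield included in $X$.*

*Proof.* We show by induction on $j$ that there is $c_j$ such that every node $u$ admits sets $X,F$ of at most $c_j$ nodes satisfying:

- each $z\in F$ has level greater than $j$, satisfies $u\sqsubseteq z$, and all $y$ with $u\sqsubseteq y\sqsubset z$ have level at most $j$;
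- each node of the subtree at $u$ belongs to $X$, is covered by a shield included in $X$, or lies in the subtree of a node of $F$.

For $j=0$, take $X=\emptyset$ and $F=\{u\}$. For $j=\ell$ the set $F$ is empty, which gives the lemma.

For the step, apply the statement for $j-1$ to $u$. Keep in $F$ the resulting nodes of level greater than $j$, and call those of level $j$ *pending*. To *expand* a pending node $y$, move it to $X$, apply the statement for $j-1$ to each of its children, and collect and sort the resulting nodes in the same way. This creates at most $2c_{j-1}$ pending nodes, all neighbors of $y$.

Perform $n$ rounds, each expanding all pending nodes. Every node $y$ that is then pending has neighbors $x_0\sqsubset\cdots\sqsubset x_{n-1}\sqsubset y$ in $X$.

Call *height* of a node the greatest length of a descending sequence of its neighbors strictly below it. If $y$ has height greater than $n$, take a longest such sequence and let $x_{n+1},\dots,x_{2n+1}$ be its last $n+1$ nodes. Add these nodes and $x_n=y$ to $X$. The resulting shield covers the subtree at $y$, except for the subtree at $x_{n+1}$. Make $x_{n+1}$ pending in place of $y$. By maximality, its height is $n$.

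All pending nodes now have height at most $n$. Expansion lowers heights, so none is left after $n+1$ further rounds. Both required properties hold, and the sets have bounded size. ∎

We can now prove the proposition. Apply Theorem 4.4 to the binary tree of $t$, with $\mu(x,y)=\tau(t[x,y])$. Extend the set given by Lemma 5.5 to a cut $X$ of bounded size. Trivial pieces are alone in their $\cong_i^\kappa$-classes. We replace the other pieces one at a time.

A nontrivial piece has a node covered by a shield $x_0\sqsubset\cdots\sqsubset x_{2n+1}$ included in $X$. The piece is connected and avoids $x_n$ and $x_{n+1}$, so it lies entirely inside $t[x_n,x_{n+1}]$. Since the $x_j$ belong to the skeleton, the forests before and after its replacement have the forms
$$c\,c_1\cdots c_n\,q\,c'_1\cdots c'_n\,u\qquad\text{and}\qquad c\,c_1\cdots c_n\,q'\,c'_1\cdots c'_n\,u.$$
By Lemma 4.1, the contexts $c_j,c'_j,q,q'$ have the same images under $\tau$ as the corresponding contexts of $t$, whatever replacements were made earlier. By Theorem 4.4, these images form a set $Z$ as in Lemma 5.4. The two forests therefore have the same value. ∎

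## 6. Computing $\Sigma_2$-Chains of Length Two

**Theorem 6.1.** *Separation is decidable for $\Sigma_2$.*

Exchanging the inputs gives $\Pi_2$, and Theorem 5.2 gives membership for $\Delta_3$.

Let $\alpha$ be the syntactic morphism of the inputs $L_1,L_2$. A set $X$ of nodes of $t$ is a *crux* if $t|Y\notin L_2$ for every $Y\supseteq X$.

**Proposition 6.2.** *$L_1$ is $\Sigma_2$-separable from $L_2$ iff there is $d$ such that every $t\in L_1$ has a crux of size at most $d$.*

Theorem 6.1 follows by applying Theorem 4.5 to the cost sentence
$$t\in L_1\ \Rightarrow\ \exists X\,\bigl(|X|\le N\ \wedge\ \forall Y\supseteq X\ \ t|Y\notin L_2\bigr),$$
whose last condition is obtained by relativizing a sentence for $L_2$ to $Y$.

*Proof of Proposition 6.2.* On nonempty forests, a separator has the form $\exists x_1\cdots\exists x_d\,\psi$ with $d\ge1$ and $\psi$ universal. Universal formulas are preserved by substructures, so witnesses for the $x_j$ form a crux. If $0\in L_1$, then $0\notin L_2$ and the empty set is a crux.

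Conversely, suppose that $d\ge1$ is a bound, and let $n=2^{(d+1)|H|}$. We claim that if $|X|\le d$ and $X$ is not a crux, then some $Y$ with $|Y|\le n$ shows this. Take a minimal $Y\supseteq X$ with $s=t|Y\in L_2$. Suppose that two nodes $x\sqsubset y$ of $s$ have subterms with the same value and the same number of nodes of $X$. Deleting the nodes of $s[x,y]$ would then contradict minimality. So the branches of the binary tree of $s$ have at most $(d+1)|H|$ nodes, which proves the claim.

Hence a nonempty forest has a crux of size at most $d$ iff it satisfies
$$\exists x_1\cdots\exists x_d\,\forall y_1\cdots\forall y_n\quad t|\{x_1,\dots,x_d,y_1,\dots,y_n\}\notin L_2.$$
The last condition is quantifier-free, since $L_2$ is closed under isomorphism. Forests of $L_2$ have no crux. This sentence, with a disjunct for $0$ if $0\in L_1$, is therefore a separator. ∎

## 7. Separation for $\mathcal B\Sigma_2$

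The following theorem completes the proof of Theorem 1.1.

**Theorem 7.1.** *Separation is decidable for $\mathcal B\Sigma_2$.*

Separability is semi-decidable: enumerate the sentences and test each one. We must give finite, checkable witnesses of inseparability.

Let $\alpha$ be the syntactic morphism of the inputs, and let $g,h$ be values of the same sort. An *$(m,k)$-zigzag* for $(g,h)$ is a sequence $s_1\lesssim_2^k\cdots\lesssim_2^ks_m$ of objects with values $g,h,g,\dots$ We allow $g=h$. A set $D$ of forests over $A'$ *supports* $(g,h)$ if, for all $m$ and $k$, some $(m,k)$-zigzag for $(g,h)$ starts in $D$. The requirement gets stronger as $m$ and $k$ grow. So if a finite union supports a pair, one of its members does.

By Proposition 5.1, the inputs are inseparable iff the set of all forests supports a pair in $\alpha(L_1)\times\alpha(L_2)$.

### 7.1. Patterns and Certificates

**Patterns.** The relation $\trianglelefteq$ is compatible with the operations $a(\cdot,\cdot)$, and every term contains its subterms. By Higman's theorem [9], it is a well-quasi-order. We describe its downward closed sets using *patterns* $e$ and *steps* $c$, where $a\in A'$ and $r\ge1$:
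$$e::=0\mid a(e,e)\mid(c_1\cdots c_r)^\sharp e,\qquad c::=a(*,e)\mid a(e,*)\mid a(*,*).$$
For $k\in\mathbb N$, a pattern unfolds to a forest $e[k]$, and a step unfolds to a map $c[k]$ on forests. The three kinds of steps send $t$ to $a(t,e[k])$, $a(e[k],t)$ and $a(t,t)$. For patterns, $0[k]=0$, $a(e,e')[k]=a(e[k],e'[k])$, and
$$\bigl((c_1\cdots c_r)^\sharp e\bigr)[k]=(c_1[k]\circ\cdots\circ c_r[k])^{k+1}(e[k]).$$
The maps $c[k]$ are monotone and satisfy $t\trianglelefteq c[k](t)$. Hence $e[k]\trianglelefteq e[k+1]$. We let ${\downarrow}e$ be the set of forests contained in some $e[k]$.

The next proposition is proved in Section 8.

**Proposition 7.2.**

1. *Every downward closed set of forests over $A'$ is a finite union of sets ${\downarrow}e$.*
2. *The sets ${\downarrow}e$ are well-quasi-ordered by inclusion.*
3. *From $e$, one can compute a regular language whose downward closure is ${\downarrow}e$, and a cost formula stating that $t|S$ does not contain $e[N]$.*

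**Certificates.** A *certificate* is a finite set $\mathcal T$ of triples $(e,g,h)$, where $e$ is a pattern and $g,h$ are values of the same sort. An object $s$ is *$N$-flexible for $(g,h)$* if the following holds for every cut of size at most $N$, with decomposition $\sigma(p_1,\dots,p_r)$. Each piece $p_j$ can be assigned a triple $(e_j,g_j,h_j)\in\mathcal T$ of its own sort so that
$$e_j[N]\trianglelefteq p_j\ \text{ for all }j,\qquad\sigma(g_1,\dots,g_r)=h,\qquad\sigma(h_1,\dots,h_r)=g.\tag{2}$$
The values $g$ and $h$ are exchanged here because the pieces must supply the part of a zigzag that comes after $s$.

The certificate is *valid* if, for every $(e,g,h)\in\mathcal T$ and every $N$, some object $s\in{\downarrow}e$ of value $g$ is $N$-flexible for $(g,h)$.

**Proposition 7.3.**

1. *Validity is decidable.*
2. *(Soundness.) If $(e,g,h)$ belongs to a valid certificate, then ${\downarrow}e$ supports $(g,h)$.*
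3. *(Completeness.) Some valid certificate has a triple $(e,g,h)$ for every pair $(g,h)$ supported by the set of all forests over $A'$.*

Thus the inputs are inseparable iff some valid certificate has a triple $(e,g,h)$ with $g\in\alpha(L_1)$ and $h\in\alpha(L_2)$. This is semi-decidable, and Theorem 7.1 follows. We prove the three items in turn.

### 7.2. Deciding Validity

Fix a triple $(e,g,h)$, and let $R$ be the regular language given for $e$ by Proposition 7.2(3). The triple violates validity iff some $N$ makes the following true in every forest $u$:

> If $u\in R$, then for every set $S$ such that $u|S$ is an object of value $g$, there is a cut $X$ of $u|S$ with $|X|\le N$ for which every assignment satisfying the two equalities in (2) has a piece $p_j$ that does not contain $e_j[N]$.

This is a cost sentence. The binary tree of $u|S$, its cuts and their pieces are MSO-definable. The hole of a context piece is represented by the node of $X$ below it, read with label $\Box$. Each node of $X$ is adjacent to at most three pieces, so an assignment is a coloring of $X$ by a finite set, or a single triple when $X$ is empty. The equalities are checked by labeling $X$ with the values of the subexpressions of $\sigma$. Finally, both $|X|\le N$ and the formulas of Proposition 7.2(3) occur positively. Theorem 4.5 applies. ∎

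### 7.3. Soundness of Certificates

Let $\mathcal T$ be valid and fix $k$. We show by induction on $m$ that, for every $(e,g,h)\in\mathcal T$, some $(m,k)$-zigzag for $(g,h)$ starts in ${\downarrow}e$. For $m=1$, this is part of validity.

For the step, choose such a zigzag for each triple. As there are finitely many triples, there is $N_0$ such that each chosen zigzag starts with an object contained in the corresponding $e[N_0]$.

Fix $(e,g,h)\in\mathcal T$. Let $\varphi$ be a $\Sigma_2$ sentence defining the $\lesssim_2^k$-upward closure of ${\downarrow}e\cap\alpha^{-1}(g)$. Let $d\ge1$ be the number of existential variables in a prenex form of $\varphi$. Take $N\ge\max(N_0,2d+1)$ and an $N$-flexible $s\in{\downarrow}e$ of value $g$.

The object $s$ satisfies $\varphi$. Choose witnesses for the existential variables and extend them to a cut $X$ with $|X|\le N$. If $s=0$, take $X=\emptyset$. Choose triples satisfying (2), and substitute their zigzags termwise into the skeleton. By Lemma 4.1, the result is an $(m,k)$-zigzag $s_1,\dots,s_m$ for $(h,g)$.

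The first element $s_1$ is obtained from $s$ by replacing each piece $p_j$ with an object contained in $e_j[N]$, hence in $p_j$. Therefore $s_1=s|Y$ for some $Y\supseteq X$, and $s_1$ satisfies $\varphi$. By the definition of $\varphi$, there is $s_0\in{\downarrow}e$ of value $g$ with $s_0\lesssim_2^ks_1$. Then $s_0,s_1,\dots,s_m$ is the required zigzag. ∎

### 7.4. Completeness of Certificates

For each pair $(g,h)$, consider the sets ${\downarrow}e$ that support it. By Proposition 7.2(2), we can choose finitely many of them so that each of the others includes a chosen one. Let $\mathcal T$ consist of the corresponding triples. Proposition 7.2(1) then gives:

> (∗) A downward closed set that supports $(g,h)$ includes ${\downarrow}e$ for some $(e,g,h)\in\mathcal T$.

In particular, $\mathcal T$ has the triples required by Proposition 7.3(3). To prove that it is valid, we need a finite form of (∗).

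**Lemma 7.4.** *For every $N$ there are $m,k$ with the following property. If $w$ starts an $(m,k)$-zigzag for a pair $(g,h)$ and $w\lesssim_1^kp$, then $e[N]\trianglelefteq p$ for some $(e,g,h)\in\mathcal T$.*

*Proof.* There are finitely many pairs, so we may fix one. Let $D$ be the set of forests over $A'$ that contain no $e[N]$ with $(e,g,h)\in\mathcal T$. It is downward closed, and by (∗) it does not support $(g,h)$. Choose $m,k$ such that no $(m,k)$-zigzag for $(g,h)$ starts in $D$.

Let $E$ be the set of forests isomorphic to no element of $D$. It is upward closed for $\trianglelefteq$, so it has finitely many minimal elements. Increase $k$ beyond their sizes.

Let $w$ and $p$ be as in the statement. Starting a zigzag is invariant under isomorphism, so $w\in E$, and $w$ contains a minimal element $z$ of $E$. Since $w\lesssim_1^kp$, the object $p$ contains an isomorphic copy of $z$. That copy is not in $D$, so neither is $p$. ∎

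Fix $(e,g,h)\in\mathcal T$ and $N$. Take $m,k$ from Lemma 7.4, and $K$ from Lemma 4.3 for level $2$, rank $k$ and cuts of size at most $N$. Let $c=(|H|+|V|)^{4N+2}$. Since ${\downarrow}e$ supports $(g,h)$, there is a $(2cm+1,K)$-zigzag $s_1,s_2,\dots$ for $(g,h)$ with $s_1\in{\downarrow}e$. We show that $s_1$ is $N$-flexible.

Consider a cut of $s_1$ of size at most $N$. Lemma 4.3 transports it along the zigzag. Up to isomorphism,
$$s_n=\sigma(p_{n,1},\dots,p_{n,r})\qquad\text{with}\qquad p_{1,j}\lesssim_2^kp_{2,j}\lesssim_2^k\cdots\ \text{ for every }j.$$
For $1\le n\le cm$, record the values of all pieces of $s_{2n}$ and $s_{2n+1}$. There are at most $c$ possible records, so $m$ indices $n$ share one. For these indices, write $g_j=\alpha(p_{2n,j})$ and $h_j=\alpha(p_{2n+1,j})$. The two equalities in (2) hold, because $s_{2n}$ has value $h$ and $s_{2n+1}$ has value $g$.

By transitivity, the pieces $p_{2n,j}$ and $p_{2n+1,j}$ at these indices form a $(2m,k)$-zigzag for $(g_j,h_j)$. Its first element $w$ satisfies $p_{1,j}\lesssim_2^kw$, hence $w\lesssim_1^kp_{1,j}$. Lemma 7.4 gives $(e_j,g_j,h_j)\in\mathcal T$ with $e_j[N]\trianglelefteq p_{1,j}$. This establishes (2). ∎

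## 8. Proof of Proposition 7.2: Patterns

For a list of steps $C=c_1\cdots c_r$, write $C[k]=c_1[k]\circ\cdots\circ c_r[k]$. Note that $c_j[k](t)\trianglelefteq C[k](t)$ for every $j$.

### 8.1. Describing Downward Closed Sets

A downward closed set is defined by finitely many forbidden forests, so it is regular. If it is nonempty, take a nondeterministic top-down automaton for its terms in which every state accepts some term. Let $D_q$ be the downward closure of the language of the state $q$. We show that each $D_q$ is a finite union of sets ${\downarrow}e$, by induction on the strongly connected components of the automaton.

Let $Q$ be the component of $q$. If $q'$ is reachable from $q$, then $D_{q'}\subseteq D_q$. Hence all states of $Q$ have the same set $D_q$. The transitions from states of $Q$ give two finite collections.

- *Exits.* A transition accepting $0$ gives the pattern $0$. A transition on $a$ with both targets outside $Q$ gives all patterns $a(e_1,e_2)$, where $e_1,e_2$ are among the patterns found for the targets.
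- *Steps.* Any other transition gives steps, obtained by writing $*$ for each target in $Q$, and any of its patterns for a target outside $Q$.

If some step has the form $b(*,*)$, add the steps $b(*,f)$ for all exits $f$. Let $C$ list all the steps. If there are none, $D_q$ is the union of the sets ${\downarrow}f$. Otherwise we claim that
$$D_q=\bigcup_{f\text{ exit}}{\downarrow}(C^\sharp f).$$

The set $D_q$ has every $f[k]$ as an element and is closed under every $c[k]$. This gives the inclusion from right to left.

Conversely, let $t$ be accepted from a state of $Q$. We show by induction on $t$ that $t\trianglelefteq C[k]^j(f[k])$ for some exit $f$ and all large $j,k$. This is clear if the first transition gives exits. If it has exactly one target in $Q$, use the induction hypothesis there and apply $C[k]$ once more. If both targets are in $Q$, the two subterms come with exits $f_1$ and $f_2$. The added steps give $f_2[k]\trianglelefteq C[k](f_1[k])$, so $f_1$ serves for both. One more application of $C[k]$ concludes. ∎

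### 8.2. Well-Quasi-Ordering

Order patterns by inclusion of the sets ${\downarrow}e$. Every subpattern is below the whole pattern, and $a(\cdot,\cdot)$ is monotone. Compare steps with the same letter and shape by their side patterns. Then $C^\sharp e$ is monotone in $e$, and monotone in $C$ for the subsequence ordering.

We apply the argument of Nash-Williams [10]. If there is an infinite bad sequence of patterns, choose one whose terms have successively minimal sizes. The proper subpatterns of its terms are then well-quasi-ordered. So are the steps built from them and, by Higman's lemma, the lists of these steps. Infinitely many terms of the sequence have the same outer constructor. By monotonicity, two of them form an increasing pair, a contradiction. ∎

### 8.3. Definability

We relax unfoldings so that loops may run for different numbers of rounds at different places. Define $U_k(0)=\{0\}$ and $U_k(a(e,e'))=a(U_k(e),U_k(e'))$. Let the three kinds of steps act on a set $T$ of forests by
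$$a(T,U_k(e)),\qquad a(U_k(e),T),\qquad a(T,T),$$
where the two arguments are chosen independently. If $\Phi$ is the composite action of $C$, set $U_k(C^\sharp e)=\Phi^{k+1}(T)$, where $T$ is the least set with $U_k(e)\cup\Phi(T)\subseteq T$.

The maps $c[k]$ are monotone and only enlarge their argument. An induction on $e$ therefore gives:

- $e[k]\in U_k(e)\subseteq U_0(e)$;
- every element of $U_k(e)$ contains $e[k]$ and belongs to ${\downarrow}e$.

Hence the downward closure of $U_0(e)$ is ${\downarrow}e$. Moreover, $t|S$ contains $e[N]$ iff $t|S'\in U_N(e)$ for some $S'\subseteq S$.

It remains to express $t|S'\in U_N(e)$ in MSO with positive occurrences of atoms $|Z|>N$. We use induction on $e$. The cases $0$ and $a(e_1,e_2)$ are immediate. For $(c_1\cdots c_r)^\sharp e'$, work in the binary tree of $t|S'$ and guess disjoint sets $Z_1,\dots,Z_r$ such that:

1. the root is in $Z_1$, and the nodes of $Z_j$ carry the letter of $c_j$;
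2. if $c_j$ has a side pattern $f$, the corresponding subterm of each node of $Z_j$ is in $U_N(f)$;
3. for $j<r$, each $*$-argument of a node of $Z_j$ has its root in $Z_{j+1}$;
4. each $*$-argument of a node $x\in Z_r$ either has its root in $Z_1$, or belongs to $U_N(e')$, and in the second case more than $N$ nodes $y\sqsubseteq x$ are in $Z_1$.

These conditions restate the definition of $U_N$, and all cardinality atoms in them occur positively. Quantifying over $S'$ and negating gives the required cost formula. Setting $N=0$ gives an MSO definition of $U_0(e)$. ∎

## 9. Conclusion

We decided separation for $\Sigma_2$ and $\mathcal B\Sigma_2$ on finite forests, and showed that separation for $\Sigma_i$ yields membership for $\Delta_{i+1}$. Membership is therefore decidable for every level up to $\Delta_3$, in both signatures.

We do not settle membership for $\Sigma_3$. On words, it follows from a one-sided version of Equation (1) [14], whereas our proof of Lemma 5.4 needs the equality. We also obtain no complexity bound for $\mathcal B\Sigma_2$, because the certificate of Section 7.4 comes from a well-quasi-ordering argument. Finally, our results do not cover signatures with the child or next-sibling relation, which deleting nodes does not preserve.
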